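\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,mathtools,xcolor}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sfa}{\mathsf{A}}
\newcommand{\sfb}{\mathsf{B}}
\newcommand{\sfp}{\mathsf{P}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\hatz}{\widehat{0}}
\newcommand{\hato}{\widehat{1}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bftau}{\boldsymbol{\tau}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rvac}{Rvac}
\DeclareMathOperator{\lk}{LK}
\DeclareMathOperator{\flip}{Flip}
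\newcommand{\lkb}{\lk^{\mathrm{B}}}
\newcommand{\lkpl}{\lk^{\mathrm{PL}}}

\title[The Lalanne--Kreweras involution via telescoping]{The birational Lalanne--Kreweras involution\\ via a telescoping product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lalanne--Kreweras involution, rowvacuation, birational toggles, homomesy}

\begin{document}

\begin{abstract}
Hopkins and Joseph lifted the Lalanne--Kreweras involution, together with its two symmetry properties, to the piecewise-linear and birational settings. We give a short, self-contained proof of their theorem. Multiplying the relations that define rowvacuation over a rectangle of intervals gives a product which telescopes. The resulting identity contains both symmetries, and its tropicalization is the definition of the Lalanne--Kreweras involution. Telescoping also proves the homomesies that Hopkins and Joseph conjectured in Type~B.
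\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On Dyck paths of semilength $n+1$, both the number of valleys and the major index are symmetrically distributed. A single involution, which goes back to Kreweras~\cite{Kr} and Lalanne~\cite{La}, accounts for both facts. We use its description in terms of antichains, which is due to Panyushev~\cite{Pa04}; see~\cite[\S1]{HJ} for the translation.

Order the intervals $[i,j]$, $1\le i\le j\le n$, by inclusion, and call this poset $\sfa^n$. Its antichains correspond to Dyck paths of semilength $n+1$, and the two statistics become $\#A$ and $\sum_{[i,j]\in A}(i+j)$. The intervals of an antichain $A$ have distinct left endpoints and distinct right endpoints, and these come in the same order. Hence $A$ is determined by its set $\lambda(A)$ of left endpoints and its set $\rho(A)$ of right endpoints. The \dfn{Lalanne--Kreweras involution} $\lk$ is given by
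\begin{equation}\label{eq:lk}
\rho(\lk A)=[1,n]\setminus\lambda(A),\qquad \lambda(\lk A)=[1,n]\setminus\rho(A).
\end{equation}

Two more notions are needed to state the main theorem. The \dfn{chain polytope} $\calc(\sfa^n)$ consists of the functions $\sfa^n\to\rr_{\ge0}$ whose sum along each chain is at most~$1$. We regard antichains as points of $\calc(\sfa^n)$ by means of their indicator functions. They are clearly its integer points, and they are also its vertices~\cite{St}. To \dfn{tropicalize} a subtraction-free rational expression, read the operations $+,\times,\div$ as $\max,+,-$, the constant $1$ as $0$, and the parameter $\kappa$ below as~$1$.

\begin{thm}[{Hopkins--Joseph~\cite[Thm.~1.1]{HJ}}]\label{thm:main}
Fix $n\ge1$ and $\kappa\in\rr_{>0}$. There is a subtraction-free rational map $\lkb\colon\rr_{>0}^{\sfa^n}\to\rr_{>0}^{\sfa^n}$ with the following properties.
\begin{itemize}
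\item[(a)] It is an involution.
\item[(b)] If $\pi\in\rr_{>0}^{\sfa^n}$ and $\pi'=\lkb\pi$, then
\[
\prod_{[i,j]\in\sfa^n}\pi([i,j])\,\pi'([i,j])=\kappa^{n},\qquad
\prod_{[i,j]\in\sfa^n}\bigl(\pi([i,j])\,\pi'([i,j])\bigr)^{i+j}=\kappa^{n(n+1)}.
\]
\item[(c)] Its tropicalization $\lkpl\colon\rr^{\sfa^n}\to\rr^{\sfa^n}$ maps $\calc(\sfa^n)$ to itself and agrees with $\lk$ on the vertices.
\end{itemize}
\end{thm}

As in~\cite{HJ}, the map $\lkb$ will be birational \dfn{rowvacuation}, a composition of the toggles of Einstein and Propp~\cite{EP} that was introduced in~\cite{Ho24}. Set
\[
L_k(\pi)\coloneqq\prod_{j=k}^{n}\pi([k,j]),\qquad R_k(\pi)\coloneqq\prod_{i=1}^{k}\pi([i,k]).
\]
We derive both (b) and the agreement with $\lk$ in (c) from the \dfn{endpoint identity}
\begin{equation}\label{eq:endpoint}
L_k(\pi)\,R_k(\lkb\pi)=\kappa\qquad(1\le k\le n).
\end{equation}

Hopkins and Joseph reach \eqref{eq:endpoint} at the very end of their argument, in the proof of \cite[Thm.~4.1]{HJ}. To get there they embed $\sfa^n$ in a product of two chains, where they apply the reciprocity theorem of Grinberg and Roby~\cite{GR} and the rotation of the birational Stanley--Thomas word, due to Joseph and Roby~\cite{JR21}. They identify rowvacuation with $\lk$ by a separate argument \cite[Thm.~3.5]{HJ}, which establishes a recursion for each map and uses Panyushev's formula for inverse rowmotion~\cite{Pa09}. The combinatorial involution has since been studied further, for instance in~\cite{AE,DH}, but we know of no other proof of Theorem~\ref{thm:main}.

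Our proof needs none of these ingredients, and it makes no use of rowmotion. We obtain \eqref{eq:endpoint} directly, by multiplying together one toggle relation for each interval that contains $k$. The only algebra involved is $(a^{-1}+b^{-1})^{-1}=ab/(a+b)$. No second argument is needed to recognize $\lk$, because \eqref{eq:endpoint} tropicalizes to \eqref{eq:lk}.

The closest precedent for our cancellation is the ``rook'' identities of Chan, Haddadan, Hopkins, and Moci~\cite{CHHM}, whose birational versions yield homomesies for rowmotion~\cite{Ho22,DHPP}. A rook identity concerns a single labeling of the poset. What lets us treat rowvacuation is that we read different intervals at different stages of the toggling (see Remark~\ref{rem:rook}). Staggering time in this way is in the spirit of the recombination map of~\cite{EP}.

\medskip

The paper is organized as follows. Section~\ref{sec:basics} defines $\lkb$ and proves~(a). Section~\ref{sec:homomesies} proves the endpoint identity and~(b). Section~\ref{sec:lk} proves~(c). Section~\ref{sec:b} is a supplement in which the same method settles the Type~B conjectures of~\cite{HJ}.

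\section{Toggling and rowvacuation}\label{sec:basics}

In this section $\sfp$ is a finite graded poset with rank function $\rk$, so that minimal elements have rank $0$ and maximal elements have a common rank $r$. For $\sfa^n$ we have $\rk[i,j]=j-i$.

\subsection{Birational toggles}
Form $\widehat{\sfp}$ by adding a bottom element $\hatz$ and a top element $\hato$ to $\sfp$. A \dfn{labeling} is a function $f\colon\widehat{\sfp}\to\rr_{>0}$ with $f(\hatz)=1$ and $f(\hato)=\kappa$. For $p\in\sfp$ put
\[
Df(p)\coloneqq\sum_{q\lessdot p}f(q),\qquad
Uf(p)\coloneqq\Bigl(\sum_{q\gtrdot p}\frac1{f(q)}\Bigr)^{-1},\qquad
\nabla f(p)\coloneqq\frac{f(p)}{Df(p)},
\]
where covers are taken in $\widehat{\sfp}$. The \dfn{transfer map} $\nabla$ is a bijection from labelings to $\rr_{>0}^{\sfp}$. Indeed, $f$ is recovered from $\pi=\nabla f$, from the bottom up, by the subtraction-free rule $f(p)=\pi(p)\,Df(p)$.

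The \dfn{toggle} at $p$ replaces $f(p)$ by $Df(p)\,Uf(p)/f(p)$ and changes no other value. Toggles at elements of the same rank do not affect one another. We write $\bft_s$ for the composition of the toggles at all elements of rank $s$.

\subsection{Rowvacuation}
For $0\le s\le r$, let $S_s\coloneqq\bft_s\bft_{s+1}\cdots\bft_r$. This is the \dfn{sweep} that toggles the ranks from $r$ down to $s$.

\begin{definition}
\dfn{Rowvacuation} of labelings is $\rvac\coloneqq S_r\cdots S_1S_0$. For $\sfp=\sfa^n$, the \dfn{birational Lalanne--Kreweras involution} is $\lkb\coloneqq\nabla\circ\rvac\circ\nabla^{-1}$.
\end{definition}

These maps are subtraction-free by construction. Given a labeling $f$, record the stages of its rowvacuation by setting $f_0\coloneqq f$ and $f_{s+1}\coloneqq S_sf_s$. If $s\le\rk p$, then $S_s$ toggles $p$ at a moment when its upper covers have their new values and its lower covers have their old ones. Thus
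\begin{equation}\label{eq:toggle}
f_s(p)\,f_{s+1}(p)=Df_s(p)\,Uf_{s+1}(p)\qquad(0\le s\le\rk p).
\end{equation}
The later sweeps do not reach $p$. Applying this observation to $p$ and to its lower covers gives
\begin{equation}\label{eq:output}
(\rvac f)(p)=f_{\rk p+1}(p),\qquad
(\nabla\rvac f)(p)=\frac{f_{\rk p+1}(p)}{Df_{\rk p}(p)}.
\end{equation}

The next proposition is known~\cite{Ho24,HJ}. We prove it by the reflection argument familiar from Fomin's growth diagrams for evacuation~\cite{Fo}.

\begin{prop}\label{prop:inv}
Rowvacuation is an involution. Hence Theorem~\ref{thm:main}(a) holds.
\end{prop}

\begin{proof}
Apart from the constants at $\hatz$ and $\hato$, the relations \eqref{eq:toggle} involve only the values $f_s(p)$ with $0\le s\le\rk p+1$. They determine these values from $f_0$, in order of increasing $s$ and decreasing rank. Reverse the history of each element by setting $g_s(p)\coloneqq f_{\rk p+1-s}(p)$. For $0\le s\le\rk p$ and $s'=\rk p-s$ we have
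\[
g_s(p)\,g_{s+1}(p)=f_{s'}(p)\,f_{s'+1}(p),\qquad Dg_s(p)=Df_{s'}(p),\qquad Ug_{s+1}(p)=Uf_{s'+1}(p).
\]
So $g$ also satisfies \eqref{eq:toggle}, and it therefore records the rowvacuation of $g_0=\rvac f$. By \eqref{eq:output}, $(\rvac g_0)(p)=g_{\rk p+1}(p)=f(p)$.
\end{proof}

\subsection{Antichain toggling}
This subsection is not needed for Theorem~\ref{thm:main}. It confirms that our $\lkb$ is the same map as in~\cite{HJ}, where it is defined using the \dfn{antichain toggles} of~\cite{JR20}. Call the product of the values of $\pi\in\rr_{>0}^{\sfp}$ along a chain the \dfn{$\pi$-weight} of that chain. The antichain toggle at $p$ replaces $\pi(p)$ by $\kappa$ divided by the total $\pi$-weight of the maximal chains of $\sfp$ through $p$. Let $\bftau_s$ do this at every element of rank $s$. The map of~\cite{HJ} is $(\bftau_r)(\bftau_r\bftau_{r-1})\cdots(\bftau_r\cdots\bftau_0)$, so the following known fact suffices.

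\begin{prop}[{cf.~\cite{JR20} and \cite[\S2]{HJ}}]\label{prop:antichain}
For $0\le s\le r$ we have $\nabla\circ S_s=\bftau_r\cdots\bftau_s\circ\nabla$.
\end{prop}

\begin{proof}
Let $g=S_sf$, $\pi=\nabla f$, and $\sigma=\nabla g$. Below rank $s$ we have $\sigma=\pi$. If $\rk p\ge s$, the toggle relation at $p$ reads $\kappa/g(p)=\pi(p)\sum_{q\gtrdot p}\kappa/g(q)$. So $\kappa/g(p)$ is the total $\pi$-weight of the saturated chains from $p$ up to rank $r$. Likewise, the rule $g=\sigma\cdot Dg$ shows that $Dg(p)$ is the total $\sigma$-weight of the saturated chains from rank $0$ up to $p$, with $p$ omitted. Hence $\kappa/\sigma(p)=Dg(p)\cdot\kappa/g(p)$ is the total weight of the maximal chains through $p$, computed with $\sigma$ below $p$ and with $\pi$ from $p$ upward. By induction on rank, applying $\bftau_s,\dots,\bftau_r$ in turn to $\pi$ produces $\sigma$.
\end{proof}

\section{Homomesies from a telescoping product}\label{sec:homomesies}

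We now take $\sfp=\sfa^n$ and prove the endpoint identity.

\begin{thm}\label{thm:endpoint}
For all $\pi\in\rr_{>0}^{\sfa^n}$ and $1\le k\le n$, we have $L_k(\pi)\,R_k(\lkb\pi)=\kappa$.
\end{thm}

\begin{proof}
Let $f_0,f_1,\dots$ be the stages of the rowvacuation of $f=\nabla^{-1}\pi$. For $1\le i\le k\le j\le n$, we look at the interval $[i,j]$ during the sweep $S_{k-i}$, and set
\[
x_{i,j}\coloneqq f_{k-i}([i,j]),\qquad y_{i,j}\coloneqq f_{k-i+1}([i,j]),\qquad d_{i,j}\coloneqq Df_{k-i}([i,j]).
\]
Let all three symbols equal $1$ when $i=0$ or $j=n+1$. We claim that
\begin{equation}\label{eq:local}
\frac{x_{i,j}\,y_{i,j}}{d_{i,j}}=\frac{x_{i-1,j}\,y_{i,j+1}}{d_{i-1,j+1}}\cdot
\begin{cases}\kappa&\text{if }[i,j]=[1,n],\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Since $0\le k-i\le\rk[i,j]$, relation \eqref{eq:toggle} says that the left side equals $Uf_{k-i+1}([i,j])$. If $i>1$ and $j<n$, the upper covers of $[i,j]$ are $[i-1,j]$ and $[i,j+1]$, where $f_{k-i+1}$ takes the values $a=x_{i-1,j}$ and $b=y_{i,j+1}$. These two intervals are also the lower covers of $[i-1,j+1]$, so $d_{i-1,j+1}=a+b$, and \eqref{eq:local} is the identity $(a^{-1}+b^{-1})^{-1}=ab/(a+b)$. Otherwise $[i,j]$ has just one upper cover. Its value is $y_{1,j+1}$ if $i=1$ and $j<n$, it is $x_{i-1,n}$ if $i>1$ and $j=n$, and it is $\kappa$ if $[i,j]=[1,n]$. This proves the claim.

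Multiply \eqref{eq:local} over all $1\le i\le k\le j\le n$. The factors on the right cancel the $x_{i,j}$ with $i<k$, the $y_{i,j}$ with $j>k$, and the $d_{i,j}$ with $i<k<j$. Because $d_{k,k}=f(\hatz)=1$, what remains can be written as
\[
\prod_{j=k}^{n}\frac{x_{k,j}}{d_{k,j}}\cdot\prod_{i=1}^{k}\frac{y_{i,k}}{d_{i,k}}=\kappa.
\]
Here $x_{k,j}/d_{k,j}=\nabla f([k,j])=\pi([k,j])$. Since $\rk[i,k]=k-i$, formula \eqref{eq:output} gives $y_{i,k}/d_{i,k}=(\lkb\pi)([i,k])$.
\end{proof}

\begin{example}
For $n=3$ and $k=2$, the four relations \eqref{eq:local} are
\[
\frac{x_{2,2}\,y_{2,2}}{d_{2,2}}=\frac{x_{1,2}\,y_{2,3}}{d_{1,3}},\qquad
\frac{x_{1,2}\,y_{1,2}}{d_{1,2}}=y_{1,3},\qquad
\frac{x_{2,3}\,y_{2,3}}{d_{2,3}}=x_{1,3},\qquad
\frac{x_{1,3}\,y_{1,3}}{d_{1,3}}=\kappa.
\]
Their product is $x_{2,2}\cdot\frac{x_{2,3}}{d_{2,3}}\cdot\frac{y_{1,2}}{d_{1,2}}\cdot y_{2,2}=\kappa$. With $\pi'=\lkb\pi$, this says that $\pi([2,2])\,\pi([2,3])\,\pi'([1,2])\,\pi'([2,2])=\kappa$.
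\end{example}

A positive statistic is \dfn{multiplicatively $\kappa$-mesic} for an involution if its geometric mean on every orbit is $\kappa$. We recover the refined homomesies of \cite[Thm.~4.1]{HJ}.

\begin{cor}\label{cor:homomesy}
Each statistic $h_k\coloneqq L_kR_k$ is multiplicatively $\kappa$-mesic for $\lkb$. Moreover, Theorem~\ref{thm:main}(b) holds.
\end{cor}

\begin{proof}
Let $\pi'=\lkb\pi$. As $\lkb$ is an involution, Theorem~\ref{thm:endpoint} gives both
\begin{equation}\label{eq:both}
L_k(\pi)\,R_k(\pi')=\kappa\qquad\text{and}\qquad L_k(\pi')\,R_k(\pi)=\kappa.
\end{equation}
Hence $h_k(\pi)\,h_k(\pi')=\kappa^2$. Part (b) follows, because
\[
\prod_{k=1}^n h_k(\pi)=\prod_{[i,j]\in\sfa^n}\pi([i,j])^2,\qquad
\prod_{k=1}^n h_k(\pi)^k=\prod_{[i,j]\in\sfa^n}\pi([i,j])^{i+j}.\qedhere
\]
\end{proof}

\section{Rowvacuation lifts the Lalanne--Kreweras involution}\label{sec:lk}

Identities between subtraction-free expressions survive tropicalization. To see this, replace each variable $z$ by $e^{Tz}$ and $\kappa$ by $e^T$, apply $\frac1T\log$, and let $T\to\infty$. In particular, the tropical form of \eqref{eq:both} holds for $\lkpl$.

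\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
In this proof all maps are tropicalized. A labeling is now real-valued, with $f(\hatz)=0$ and $f(\hato)=1$, and
\[
Df(p)=\max_{q\lessdot p}f(q),\qquad Uf(p)=\min_{q\gtrdot p}f(q),\qquad \nabla f(p)=f(p)-Df(p).
\]
Let $\calo$ be the set of order-preserving labelings. We first check two standard facts~\cite{St,EP}.

First, $f\in\calo$ if and only if $\nabla f\in\calc(\sfa^n)$. Indeed, $f\in\calo$ means that $\nabla f\ge0$ and $f([1,n])\le1$, and the rule $f=\nabla f+Df$ shows that $f([1,n])$ is the largest sum of $\nabla f$ along a maximal chain. Second, toggles preserve $\calo$, since the toggle at $p$ reflects $f(p)$ within the segment from $Df(p)$ to $Uf(p)$. It follows that $\lkpl$ maps $\calc(\sfa^n)$ to itself.

The toggles and $\nabla^{\pm1}$ also preserve integrality. So $\lkpl$ sends an antichain $A$ to an integer point of $\calc(\sfa^n)$, that is, to an antichain $A'$. The tropicalization of the first identity in \eqref{eq:both} now reads
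\[
\#\{j\colon[k,j]\in A\}+\#\{i\colon[i,k]\in A'\}=1\qquad(1\le k\le n).
\]
In other words, $\rho(A')=[1,n]\setminus\lambda(A)$. The second identity likewise gives $\lambda(A')=[1,n]\setminus\rho(A)$. By \eqref{eq:lk}, $A'=\lk A$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete. In view of Proposition~\ref{prop:antichain}, we have also reproved \cite[Thm.~3.5]{HJ}, which says that antichain rowvacuation of $\sfa^n$ equals $\lk$.

\begin{remark}\label{rem:rook}
If the cancellation in Theorem~\ref{thm:endpoint} is carried out on one birational labeling $f$, with no sweeps, it gives
\[
f([k,k])\prod_{i\le k\le j}\frac{Uf([i,j])}{f([i,j])}=\kappa\prod_{i<k<j}\nabla f([i,j]).
\]
This is a birational rook identity of the kind used in~\cite{Ho22,DHPP}. Reading $[i,j]$ during the sweep $S_{k-i}$ instead places the side $i=k$ of the rectangle at the input of rowvacuation and the side $j=k$ at its output.
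\end{remark}

\section{Rowvacuation in Type B}\label{sec:b}

Let $\flip$ be the automorphism $[i,j]\mapsto[N+1-j,N+1-i]$ of $\sfa^N$. Its orbits form a graded poset $\sfa^N/\langle\flip\rangle$, whose cover relations are the images of those of $\sfa^N$. We continue to write $[i,j]$ for the orbit of $[i,j]$, and we define $L_k$, $R_k$, and $h_k$ by the same formulas as before, with $N$ in place of $n$. For $N=2n-1$ the quotient is the \dfn{Type~B root poset} $\sfb^n$. In that case the intervals fixed by $\flip$ are $c_m\coloneqq[n-m+1,n+m-1]$ for $1\le m\le n$.

\begin{thm}\label{thm:b}
Let $\sfp=\sfa^N/\langle\flip\rangle$, let $\pi\in\rr_{>0}^{\sfp}$, and let $\pi'=\nabla\rvac\nabla^{-1}\pi$.
\begin{itemize}
\item[(a)] For $1\le k\le N$ we have $L_k(\pi)\,R_k(\pi')=\kappa$.
\item[(b)] If $N=2n-1$, then $\prod_{m=1}^n\pi(c_m)\,\pi'(c_m)=\kappa$.
\end{itemize}
\end{thm}

\begin{proof}
For (a), repeat the proof of Theorem~\ref{thm:endpoint} in $\sfp$. The only new case in \eqref{eq:local} arises when $i>1$ and $i+j=N+1$, so that $[i-1,j]$ and $[i,j+1]$ are the same element. This element is the only upper cover of $[i,j]$ and the only lower cover of $[i-1,j+1]$. If $a$ is its value under $f_{k-i+1}$, then \eqref{eq:local} reads $a=a\cdot a/a$, so it still holds.

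For (b), let $f_s$ be the stages of the rowvacuation of $\nabla^{-1}\pi$. Each $c_m$ has a single lower cover $e_{m-1}$ and a single upper cover $e_m$, where
\[
\hatz=e_0\lessdot c_1\lessdot e_1\lessdot\dots\lessdot c_n\lessdot e_n=\hato .
\]
Thus \eqref{eq:toggle} becomes $f_s(c_m)f_{s+1}(c_m)=f_s(e_{m-1})f_{s+1}(e_m)$ for $0\le s\le 2m-2$. Raise this to the power $(-1)^s$ and multiply over $s$. With $w_m\coloneqq\prod_{s=0}^{2m-2}f_{s+1}(e_m)^{(-1)^s}$ and $w_0\coloneqq1$, the result is
\[
f_0(c_m)\,f_{2m-1}(c_m)=f_0(e_{m-1})\,f_{2m-2}(e_{m-1})\,\frac{w_m}{w_{m-1}}.
\]
(For $m=1$ we use $f_0(e_0)=1$.) By \eqref{eq:output}, this says that $\pi(c_m)\,\pi'(c_m)=w_m/w_{m-1}$. The product over $m$ telescopes to $w_n=\kappa$.
\end{proof}

Together with Proposition~\ref{prop:inv}, this shows that $h_1,\dots,h_{2n-1}$ and $h_*(\pi)\coloneqq\prod_m\pi(c_m)^2$ are multiplicatively $\kappa$-mesic for rowvacuation of $\sfb^n$. That statement and its tropicalization are Conjectures~5.7 and~5.3 of~\cite{HJ}, provided that $h_*$ is normalized to count each $c_m$ twice. The case $n=1$ shows that this normalization is necessary for the mean to be $\kappa$.

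\begin{thebibliography}{99}

\bibitem{AE} B.~Adenbaum and S.~Elizalde. Rowmotion on 321-avoiding permutations. \emph{Electron. J. Combin.}, 30(3):Paper 3.5, 2023.

\bibitem{CHHM} M.~Chan, S.~Haddadan, S.~Hopkins, and L.~Moci. The expected jaggedness of order ideals. \emph{Forum Math. Sigma}, 5, 2017.

\bibitem{DH} C.~Defant and S.~Hopkins. Symmetry of Narayana numbers and rowvacuation of root posets. \emph{Forum Math. Sigma}, 9, 2021.

\bibitem{DHPP} C.~Defant, S.~Hopkins, S.~Poznanovi\'c, and J.~Propp. Homomesy via toggleability statistics. arXiv:2108.13227, 2021.

\bibitem{EP} D.~Einstein and J.~Propp. Combinatorial, piecewise-linear, and birational homomesy for products of two chains. \emph{Algebr. Comb.}, 4(2):201--224, 2021.

\bibitem{Fo} S.~Fomin. Knuth equivalence, jeu de taquin, and the Littlewood--Richardson rule. Appendix~1 to Chapter~7 of R.~P. Stanley, \emph{Enumerative Combinatorics, Vol.~2}. Cambridge University Press, 1999.

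\bibitem{GR} D.~Grinberg and T.~Roby. Iterative properties of birational rowmotion II: rectangles and triangles. \emph{Electron. J. Combin.}, 22(3):Paper 3.40, 2015.

\bibitem{Ho22} S.~Hopkins. Minuscule doppelg\"angers, the coincidental down-degree expectations property, and rowmotion. \emph{Exp. Math.}, 31(3):946--974, 2022.

\bibitem{Ho24} S.~Hopkins. Order polynomial product formulas and poset dynamics. In \emph{Open Problems in Algebraic Combinatorics}, Proc. Sympos. Pure Math. 110, pages 135--157. Amer. Math. Soc., 2024.

\bibitem{HJ} S.~Hopkins and M.~Joseph. The birational Lalanne--Kreweras involution. \emph{Algebr. Comb.}, 5(2):227--265, 2022. Numbering follows arXiv:2012.15795.

\bibitem{JR20} M.~Joseph and T.~Roby. Birational and noncommutative lifts of antichain toggling and rowmotion. \emph{Algebr. Comb.}, 3(4):955--984, 2020.

\bibitem{JR21} M.~Joseph and T.~Roby. A birational lifting of the Stanley--Thomas word on products of two chains. \emph{Discrete Math. Theor. Comput. Sci.}, 23(1), 2021.

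\bibitem{Kr} G.~Kreweras. Sur les \'eventails de segments. \emph{Cahiers du B.U.R.O.}, 15:3--41, 1970.

\bibitem{La} J.-C. Lalanne. Une involution sur les chemins de Dyck. \emph{European J. Combin.}, 13(6):477--487, 1992.

\bibitem{Pa04} D.~I. Panyushev. Ad-nilpotent ideals of a Borel subalgebra: generators and duality. \emph{J. Algebra}, 274(2):822--846, 2004.

\bibitem{Pa09} D.~I. Panyushev. On orbits of antichains of positive roots. \emph{European J. Combin.}, 30(2):586--594, 2009.

\bibitem{St} R.~P. Stanley. Two poset polytopes. \emph{Discrete Comput. Geom.}, 1(1):9--23, 1986.

\end{thebibliography}

\end{document}
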